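\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hmargin=2.3cm,vmargin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},itemsep=0pt}

\begin{document}
\title{Signature packings of triangle-free subcubic graphs:\\ a proof of \v{S}\'amal's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complements of the edge-cuts of a graph are the negative edge sets of the signatures that are switching equivalent to the all-negative one. The \textsc{Max-Cut} problem asks for one small set of this kind, and its coloring version asks for many disjoint ones. We prove that the edges of every triangle-free subcubic graph can be partitioned into five such sets. Equivalently, every triangle-free subcubic graph has a homomorphism to the Clebsch graph. This confirms a conjecture of \v{S}\'amal, previously known for girth at least $17$ by a computer-assisted proof. As a corollary, every edge-weighted triangle-free subcubic graph has an edge-cut carrying at least $\frac45$ of the total weight, as conjectured by Gutin and Yeo. Both results are tight, and the proof uses no computer.
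\end{abstract}

\section{Introduction}

Let $b(G)$ be the largest size of an edge-cut of a graph $G$, and let $v(G)$ and $e(G)$ be its order and size. Lower bounds on $b(G)$ have been studied in particular detail for triangle-free subcubic graphs. The basic result is
\begin{equation}\label{eq:BL}
b(G)\ge \tfrac45 e(G),
\end{equation}
due to Hopkins and Staton \cite{HS} in the cubic case and to Bondy and Locke \cite{BL} in general. The $5$-cycle and the Petersen graph attain it. Xu and Yu \cite{XY} found all the extremal graphs, and Zhu \cite{Z} raised $\frac45$ to $\frac{17}{21}$ for the remaining $2$-connected ones.

Gutin and Yeo \cite{GY} conjectured that \eqref{eq:BL} holds with arbitrary nonnegative edge weights, and they proved this with $\frac{8}{11}$ in place of $\frac45$. In 2026, Hausmann \cite{H} improved their constant to $\frac{15}{19}$ and obtained $\frac45$ when the odd girth is at least $9$.

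These questions are conveniently expressed with signed graphs. A \emph{signature} $\sigma$ of $G$ declares each edge positive or negative, and $E^-_{(G,\sigma)}$ is the set of negative edges. To \emph{switch} at an edge-cut is to reverse the signs in it, and signatures related in this way are \emph{switching equivalent}. The least number of negative edges in the switching class of $\sigma$ is the \emph{frustration index} $F(G,\sigma)$. A signature belongs to the class of the all-negative signed graph $(G,-)$ exactly when its positive edges form an edge-cut, so $b(G)=e(G)-F(G,-)$. Chen, Li and Wang \cite{CLW} proved that $F(G,\sigma)\le\frac13v(G)$ for all but five signed $2$-edge-connected simple subcubic graphs. They proposed the bound $\frac3{10}v(G)$ for girth at least $5$; for cubic graphs this is the signed form of \eqref{eq:BL}.

A natural explanation for the constant $\frac45$, with or without weights, would be that the class of $(G,-)$ contains five signatures whose negative edge sets partition $E(G)$. Such signatures exist if and only if $G$ has a homomorphism to the \emph{Clebsch graph}, obtained from the $4$-cube by joining antipodal vertices \cite[Proposition~1.1]{DS}. \v{S}\'amal \cite{S} conjectured that every triangle-free cubic graph has such a homomorphism. This is also known as the weak pentagon problem, because of its relation to Ne\v{s}et\v{r}il's question on homomorphisms to $C_5$ \cite{Ne}. H\"aggkvist and Hell \cite{HH} had shown that all triangle-free subcubic graphs map to one, much larger, triangle-free graph. DeVos and \v{S}\'amal \cite{DS} proved the conjecture for girth at least $17$ with the help of a computer. For planar graphs it follows from a theorem of Naserasr \cite{Na}. See \cite{CNS} for more on packing signatures.

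In this paper, we prove \v{S}\'amal's conjecture.

\begin{theorem}\label{thm:main}
Every triangle-free subcubic graph $G$ has a homomorphism to the Clebsch graph. Equivalently, the switching class of $(G,-)$ contains five signatures such that every edge is negative in exactly one of them.
\end{theorem}

Five cannot be increased if $G$ contains a $5$-cycle. Taking the lightest of the five negative edge sets proves the conjecture of Gutin and Yeo.

\begin{corollary}\label{cor:GY}
Every triangle-free subcubic graph with nonnegative edge weights has an edge-cut carrying at least $\frac45$ of the total weight.
\end{corollary}

We deduce Theorem~\ref{thm:main} from the following result, which ties the packing to the frustration index.

\begin{theorem}\label{thm:cubic}
If $G$ is a cubic graph of girth at least $5$, then the switching class of $(G,-)$ contains five signatures whose negative edge sets partition $E(G)$, one of which has exactly $F(G,-)$ negative edges.
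\end{theorem}

The proof starts from a signature attaining $F(G,-)$ and contracts its negative edges. The result is a signed bipartite graph of maximum degree at most $4$, and we look for the other four signatures there. Passing between consecutive projective cubes in this way is standard (see \cite{CNS}). The new problem is close to being solvable greedily, as in Brooks' theorem, and the main obstacles are adjacent $4$-vertices. We move these obstacles by switchings that preserve the number of negative edges. The sets $X$, $Y$, $X_i$ and the tree inequality of Section~\ref{sec:main} are taken from \cite{CLW}, and parts (2) and (4) of Lemma~\ref{lem:basic} also appear in \cite{H}.

Our argument needs the contracted graph to be bipartite, so it does not answer the following question.

\begin{problem}
Does the switching class of every signed subcubic graph of girth at least $5$ contain five signatures with pairwise disjoint negative edge sets?
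\end{problem}

All graphs are finite and simple. A \emph{$k$-vertex} has degree $k$. We write $N(u)$ and $N[u]$ for the open and closed neighborhoods of a vertex, and $N(P)$ for the set of vertices outside a set $P$ that have a neighbor in $P$. A vertex is \emph{adjacent} to a subgraph if it lies outside it and has a neighbor in it. A \emph{pentagon} is a $5$-cycle.

Let $Q$ be the $4$-cube on $\{1,-1\}^4$. Its vertices are called \emph{colors}, and its two partite sets are its \emph{classes}. The colors $\alpha$ and $-\alpha$ are \emph{antipodal} and lie in the same class. For a color $\gamma$, the set $N(\gamma)$ is taken in $Q$.

The paper is arranged as follows. Section~\ref{sec:main} derives both theorems from two key lemmas. Section~\ref{sec:cube} contains the coloring tools. The key lemmas are proved in Sections~\ref{sec:start} and~\ref{sec:grow}.

\section{Signature packings of subcubic graphs}\label{sec:main}

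Except in the proof of Theorem~\ref{thm:main}, $G$ is from now on a connected cubic graph of girth at least $5$. A \emph{minimum signature} is a signature in the class of $(G,-)$ with $F(G,-)$ negative edges. It splits $V(G)$ into two \emph{sides}, and an edge is positive exactly when its ends are on different sides. No edge-cut has more negative than positive edges, so the negative edges form a matching.

Let $Y$ be the set of vertices covered by this matching, let $X=V(G)\setminus Y$, and let $X_i$ consist of the vertices of $X$ with exactly $i$ neighbors in $Y$. The negative neighbor $\bar y$ of $y\in Y$ is its \emph{partner}. A \emph{link} is a positive edge with both ends in $Y$, and its ends are \emph{link vertices}. These notions always refer to the signature under discussion.

\begin{lemma}\label{lem:basic}
Every minimum signature has the following properties.
\begin{enumerate}
\item If $G[S]$ is connected and has no negative edge, then $|S\cap Y|\le|S\cap X|+2$.
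\item No vertex lies in two links.
\item No vertex of $X_3$ is adjacent to a link vertex.
\item If $c_5\in X$ is adjacent to distinct vertices $c_1,c_4$, and $c_1c_2,c_3c_4$ are links, then $c_2c_3$ is a negative edge.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), at most $|S|+2$ edges leave $S$, and $|S\cap Y|$ of them are negative. Hence $2|S\cap Y|\le |S|+2$. For (2), apply (1) to the three vertices of the two links. For (3), apply it to the closed neighborhood of the vertex together with the link. By the girth, these sets span no negative edge. In (4), the set $\{c_1,\dots,c_5\}$ must span a negative edge, and the girth leaves only $c_2c_3$.
\end{proof}

Thus every link vertex has exactly one neighbor in $X$. To \emph{switch a link} $ab$ is to switch at the four edges leaving $\{a,b\}$. The result is again a minimum signature. The old partners of $a$ and $b$ leave $Y$, and their neighbors in $X$ enter $Y$. The components of $G[Y]$ are called \emph{chains}. They are paths or cycles in which negative edges and links alternate. A negative edge is \emph{isolated} if it forms a whole chain.

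For a pentagon $C=c_1c_2c_3c_4c_5$, let $d_i$ be the neighbor of $c_i$ outside $C$, with indices modulo $5$. These five distinct vertices are the \emph{legs} of $C$. We call $C$ \emph{bad} if all its legs are on one side. It is in \emph{state $k$} if the negative edges incident with $V(C)$ are exactly
$$c_{k-1}d_{k-1},\qquad c_{k+1}d_{k+1},\qquad c_{k+2}c_{k+3}.$$
The pentagon in Lemma~\ref{lem:basic}(4) is bad and in state $5$. Switching $c_3c_4$ or $c_1c_2$ takes it to state $2$ or $3$, respectively. See Figure~\ref{fig:basic}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,thick,inner sep=0pt,minimum size=2mm},
p/.style={blue,line width=1pt},n/.style={red,dashed,line width=1pt}]
\node[v,label=above:$b$] (b) at (-6.2,0) {};
\node[v,label=above:$a$] (a) at (-5,0) {};
\node[v,label=left:$p$] (p1) at (-7,0.8) {};
\node[v,label=left:$p'$] (p2) at (-7,-0.8) {};
\node[v,label=right:$q$] (q1) at (-4.2,0.8) {};
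\node[v,label=right:$q'$] (q2) at (-4.2,-0.8) {};
\draw[p] (p2)--(b)--(a)--(q2);
\draw[n] (p1)--(b) (a)--(q1);
\foreach \i in {1,...,5}{
\node[v] (c\i) at (90+72*\i:0.95) {};
\node[v] (d\i) at (90+72*\i:1.65) {};
\node at (90+72*\i:0.58) {$c_{\i}$};
\node at (90+72*\i:2.03) {$d_{\i}$};}
\draw[p] (d2)--(c2)--(c1)--(c5)--(c4)--(c3)--(d3) (c5)--(d5);
\draw[n] (c1)--(d1) (c4)--(d4) (c2)--(c3);
\end{tikzpicture}
\caption{A link, and a bad pentagon in state $5$. Dashed edges are negative.}
\label{fig:basic}
\end{figure}

\begin{lemma}\label{lem:bad}
Let $C$ be a bad pentagon under a minimum signature. Then $C$ is in one of the five states, and changing its state gives another minimum signature. The legs are pairwise nonadjacent, and their edges in $G-V(C)$ are positive. Each leg has at most one neighbor in $Y\setminus V(C)$, and $d_i,d_{i+2}$ have no common neighbor in $Y$.
\end{lemma}

\begin{proof}
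Fix the sides outside $C$. Every placement of $V(C)$ makes at least three of its ten incident edges negative. Equality holds exactly when the vertices placed on the side of the legs are two nonadjacent ones, and these placements are the five states. Each edge $c_id_i$ is negative in some state, so the other edges at $d_i$ are positive. As the legs are on one side, they are nonadjacent. The last assertions follow from Lemma~\ref{lem:basic}(2) in state $i+1$.
\end{proof}

Let $\sigma$ be a minimum signature. A \emph{$\sigma$-coloring} of an induced subgraph of $G$ maps its vertices on the two sides into the two classes of $Q$, so that the ends of a positive edge are adjacent in $Q$ and the ends of a negative edge are antipodal. It is in particular a homomorphism to the Clebsch graph. We call $G$ a \emph{counterexample} if it has no $\sigma$-coloring for any minimum signature $\sigma$.

We shall delete more and more vertices from a counterexample while keeping it uncolorable. The signature may change along the way, except near the deleted vertices. To record this, consider a triple $(\sigma,P,T)$, where $\sigma$ is a minimum signature and $P,T$ are disjoint vertex sets. Put $W=P\cup T$, and call the vertices of $T$ \emph{tips}.
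\begin{itemize}[itemsep=0pt]
\item A minimum signature is \emph{admissible} if it agrees with $\sigma$ on all edges incident with $W$.
\item A link is \emph{outer} if it has no end in $W$.
\item A tip is \emph{blocked} if it has two neighbors in $Y\setminus W$, at least one of which lies in an outer link. It is \emph{open} if it is blocked under some admissible signature, and \emph{closed} otherwise.
\item An outer link is \emph{hard} if it is adjacent neither to a vertex of $P$ nor to a closed tip. It is \emph{free} if it is adjacent to no vertex of $W$.
\end{itemize}
Switching a free link preserves admissibility. The triple is a \emph{peeling} if the following conditions hold.
\begin{enumerate}[label=(P\arabic*)]
\item $P\ne\emptyset$ and $T\subseteq N(P)$. Every negative edge incident with $W$ has both ends in $W$ and at least one end in $P$.
\item $G-P$ has no $\pi$-coloring for any admissible signature $\pi$.
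\item Either (a) at most one tip is open, and under $\sigma$ no open tip is adjacent to two hard links, or (b) at most three tips are open, and no minimum signature of $G$ has a bad pentagon.
\end{enumerate}

Under (P1), a blocked tip with a neighbor in $P\cap Y$ would violate part (2) or (3) of Lemma~\ref{lem:basic}. This gives the following observation.

\begin{observation}\label{obs:closed}
If \textup{(P1)} holds, then every tip with a neighbor in $P\cap Y$ is closed. In particular, open tips lie in $X$.
\end{observation}

The two key lemmas are as follows.

\begin{lemma}\label{lem:start}
Every counterexample has a peeling.
\end{lemma}

\begin{lemma}\label{lem:grow}
No counterexample has a peeling.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
We may assume that $G$ is connected. By Lemmas~\ref{lem:start} and~\ref{lem:grow}, it has a $\sigma$-coloring $\varphi$ for some minimum signature $\sigma$. For $1\le i\le4$, let $E_i$ be the set of edges along which $\varphi$ changes in coordinate $i$ only. The product of the other three coordinates changes along exactly the edges outside $E_i$. So $E_i$ is the complement of an edge-cut, and $E_1,\dots,E_4,E^-_{(G,\sigma)}$ is the required partition.
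\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write the Clebsch graph as the Cayley graph of $\mathbb Z_2^4$ with generators $s_1,\dots,s_5$ of sum zero. Distinct nonadjacent vertices differ by some $s_i+s_j$, and $s_i+s_j$ is adjacent to $s_k+s_l$ when the four indices are distinct. It follows that any three pairwise nonadjacent vertices, distinct or not, have a common neighbor.

Let $G$ be a smallest triangle-free subcubic graph with no homomorphism to the Clebsch graph. Every subcubic graph of girth at least $5$ is a subgraph of a cubic one: join disjoint copies of it along a regular graph of large girth, as in \cite[Lemma~2.1]{DS}. Thus, by the preceding proof, $G$ has a $4$-cycle $c_1c_2c_3c_4$. By minimality, $N(c_i)\not\subseteq N(c_{i+2})$ for each $i$ modulo $4$. So the $c_i$ have distinct third neighbors $d_i$. If neither $d_1d_3$ nor $d_2d_4$ is an edge, then identifying $c_1$ with $c_3$ and $c_2$ with $c_4$ maps $G$ to a smaller triangle-free subcubic graph. Hence we may assume that $d_1d_3\in E(G)$.

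Take a homomorphism $\varphi$ of $G-\{c_1,\dots,c_4\}$ to the Clebsch graph, and put $z=\varphi(d_2)$ and $z'=\varphi(d_4)$. We first recolor $d_1,d_3$ with adjacent vertices $\alpha,\beta$ such that
\begin{equation}\label{eq:four}
\{\alpha,\beta\}\cap\{z,z'\}=\emptyset,\ \text{ and if $\alpha+\beta=z+z'$ then $z$ is adjacent to $\alpha$ or $\beta$.}
\end{equation}
The edge $\varphi(d_1)\varphi(d_3)$ is the middle edge of a walk of length three between the images of the third neighbors of $d_1$ and $d_3$; if such a neighbor is missing, extend the walk arbitrarily. We may use the middle edge of any walk of length three with the same ends. These ends are distinct, since the Clebsch graph is triangle-free.

If the ends are nonadjacent, the possible middle edges form an induced $6$-cycle using three generators twice each. When $z,z'$ are nonadjacent, take any of its edges avoiding them. When they are adjacent, at least three of its edges avoid them, and one of these does not use the generator $z+z'$. If the ends are adjacent, say $0$ and $s_5$, then $(s_i,s_i+s_5)$ and $(s_i,0)$ are available for $i\le4$. An edge of the first kind satisfies \eqref{eq:four} unless $z+z'=s_5$ and $0\notin\{z,z'\}$, and in that case one of the second kind does.

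Now apply an automorphism so that $\alpha=0$ and $\beta=s_5$. We map $c_1$ to $s_i$ and $c_3$ to $s_j+s_5$, for distinct $i,j\le4$. These images are nonadjacent, and we require both to be nonadjacent to $z$ and $z'$. For $k,l\le4$, a vertex $s_k$ excludes $j=k$, a vertex $s_k+s_5$ excludes $i=k$, and a vertex $s_k+s_l$ excludes $i\in\{k,l\}$ and $j\notin\{k,l\}$. So $i,j$ can be chosen unless, after permuting indices, $z=s_1+s_2$ and $z'=s_3+s_4$. This is ruled out by \eqref{eq:four}. Finally, map each of $c_2,c_4$ to a common neighbor of the images of its three neighbors. This contradicts the choice of $G$.
\end{proof}

\section{Colorings by the 4-cube}\label{sec:cube}

A \emph{pair} is a set of two distinct, non-antipodal colors of one class. We use the following elementary properties of $Q$.
\begin{enumerate}[label=(Q\arabic*)]
\item $N(\gamma)$ and $N(-\gamma)$ partition a class. In particular, $N(\gamma)$ contains exactly one of $\alpha,-\alpha$ for each $\alpha$ in that class.
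\item The common neighbors of a pair form a pair. Up to three colors of one class, no two antipodal, have a common neighbor. Three distinct colors have at most one.
\item Two distinct colors of one class have at least six neighbors in total, and three have at least seven.
\end{enumerate}

\subsection{Critical signed bipartite graphs}

Let $H$ be a bipartite graph of maximum degree at most $4$, with an arbitrary signature $\tau$. A \emph{coloring} $\varphi$ of $H$ maps its two parts into the two classes of $Q$ so that $\varphi(u)$ is adjacent to $\tau(uv)\varphi(v)$ for every edge $uv$. Switching at a vertex and negating its color preserves this condition. We call $H$ \emph{critical} if it has no coloring but every proper induced subgraph has one. A cycle is \emph{positive} or \emph{negative} according to the product of its signs.

A $4$-vertex is \emph{big}, and all other vertices are \emph{small}. The \emph{cost} of a vertex is a sum over its neighbors, in which a neighbor of degree $1,2,3,4$ contributes $0,1,2,4$, respectively.

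\begin{lemma}\label{lem:cost}
Let $\varphi$ be a coloring of $H-a$, where $a$ has cost $\kappa$. For at least $8-\kappa$ colors $\alpha$, there is a coloring of $H$ that gives $\alpha$ to $a$ and agrees with $\varphi$ outside $N[a]$. In particular, every vertex of a critical graph has cost at least $8$.
\end{lemma}

\begin{proof}
Keep the color of each big neighbor of $a$, which forbids four colors. For each path $abz$ with $b$ small, forbid the color $-\tau(ab)\tau(bz)\varphi(z)$. If $a$ receives any other color, then by (Q2) its small neighbors, which are pairwise nonadjacent, can all be recolored.
\end{proof}

Thus a critical graph has minimum degree at least $2$, and both neighbors of each of its $2$-vertices are big.

Let $J$ be a graph whose vertices $i$ have lists $L_i$ of colors from one class. A color $\gamma$ of the other class is \emph{good} if $J$ has a proper coloring, in the usual sense, from the lists $L_i\cap N(\gamma)$.

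\begin{lemma}\label{lem:lists}
Suppose that $|L_i|\ge2+\deg_J(i)$ for every $i$.
\begin{enumerate}
\item If $J$ has two vertices, then at least four colors are good.
\item If $J$ has three vertices, and either $J$ is not a triangle or some list has at least seven colors, then at least two colors are good.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $J$ has no edge or the lists are disjoint, use (Q3). Otherwise, choose from any two antipodal colors one, say $\gamma$, with $|L_1\cap N(\gamma)|\ge2$. Either $\gamma$ is good, or $L_2\subseteq N(-\gamma)$. In the latter case $-\gamma$ is good, because $L_1\cap L_2\ne\emptyset$.

(2) If $J$ has an isolated vertex, use (1) and (Q3). A list of seven colors meets every $N(\gamma)$ in at least three, so that case also follows from (1). It remains to treat the path $123$ with lists of sizes $3,4,3$.

Call $\{\gamma,-\gamma\}$ \emph{degenerate} if some list is contained in $N(\gamma)$ or in $N(-\gamma)$. By (Q2), each list makes at most one of the four such sets degenerate. If $\{\gamma,-\gamma\}$ is not degenerate, choose the sign so that $|L_2\cap N(\gamma)|=3$ or $|L_2\cap N(\gamma)|=|L_1\cap N(\gamma)|=2$. Then $\gamma$ is good. So we are done unless three sets are degenerate, one for each list. In that case $L_2=N(\gamma)$ for a color $\gamma$ with neighbors in both $L_1$ and $L_3$, and this is a second good color.
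\end{proof}

\begin{lemma}\label{lem:critical}
Every critical graph $H$ has the following properties.
\begin{enumerate}
\item Suppose that $u$ is small and every big neighbor of $u$ has only small neighbors. Then $u$ has three neighbors, at least two of them are big, and any two of them have a common neighbor other than $u$.
\item Suppose that $uv$ is an edge and all other neighbors of $u$ and $v$ are small. Then $u$ is big, and every neighbor $x\ne v$ of $u$ has degree $3$ and a big neighbor other than $u$.
\item If $v$ has only small neighbors, then no small vertex $z\ne v$ has exactly two common neighbors with $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first describe a recoloring that will be applied in $H'=H$ or $H'=H-x$. Let $u$ have exactly three neighbors $a_1,a_2,a_3$ in $H'$, and let $\varphi$ be a coloring of $H'-u$. By switching, assume that all edges of $H$ at $u$ are positive. Let $B$ be a set of small vertices, other than $u$, in the part of $u$. Assume that $B\supseteq N(a_i)\setminus\{u\}$ whenever $a_i$ is big. The vertices outside $N[u]\cup B$ are \emph{fixed} and will keep their colors.

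Let $L_i$ consist of the colors for $a_i$ that are compatible with its fixed neighbors and differ from $-\tau(a_ib)\tau(bz)\varphi(z)$ for every path $a_ibz$ with $b\in B$ and $z$ fixed. Define $J$ on $\{1,2,3\}$ by joining $i$ and $j$ if $ua_iba_j$ is a negative $4$-cycle for some $b\in B$. Every good color $\gamma$ yields a coloring of $H'$ in which $u$ has color $\gamma$. Indeed, color the $a_i$ properly with respect to $J$ from $L_i\cap N(\gamma)$. No two of their colors are antipodal, by (Q1). Hence no vertex of $B$ is required to be adjacent to two antipodal colors, and (Q2) applies.

Let $\delta_i$ count the paths $a_iba_j$ with $b\in B$ and $j\ne i$, so that $\delta_i\ge\deg_J(i)$. Let $\varepsilon_i$ count the neighbors of $a_i$ in $B$ of degree at most $2$ in $H'$. Zero, one or two fixed neighbors leave at least $8$, $4$ or $2$ colors for $a_i$, respectively; the last bound holds by (Q2), since $\varphi(a_i)$ is one such color. If $a_i$ has $h$ neighbors in $B$, then at most $2h-\delta_i-\varepsilon_i$ further colors are removed. Therefore
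\begin{equation}\label{eq:lists}
|L_i|\ge
\begin{cases}
2+\delta_i+\varepsilon_i&\text{always,}\\
4+\delta_i+\varepsilon_i&\text{if $a_i$ is small and has two neighbors in $B$.}
\end{cases}
\end{equation}
We also have the following fact.
\begin{itemize}
\item[$(*)$] If $a_1,a_2$ are small and every edge of $J$ arises from a neighbor $b$ of $a_3$, then at least two colors are good.
\end{itemize}
By Lemma~\ref{lem:lists}, we need only consider the case that $J$ is a triangle. The edge $12$ then arises from a vertex adjacent to all three $a_i$. This vertex yields exactly two edges of $J$, so the third arises from another vertex of $B$. Thus some $a_i$ with $i\le2$ has two neighbors in $B$ and $\delta_i\ge3$. Then $|L_i|\ge7$, which proves $(*)$.

\smallskip
(1) If $u$ had degree $2$, its neighbors would be big and have cost at most $7$. So $u$ has degree $3$. Take $H'=H$, and let $B$ consist of the neighbors, other than $u$, of the big neighbors of $u$. No color is good. By Lemma~\ref{lem:lists}, $J$ is a triangle, and by $(*)$ at least two of the $a_i$ are big.

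\smallskip
(2) By (1), both $u$ and $v$ are big. Take $H'=H-x$ and $a_3=v$. Suppose first that $x$ has degree $2$. Its other neighbor $t$ is big in $H$, so it is fixed when $B=N(v)\setminus\{u\}$. By $(*)$, there are two colorings of $H-x$ that agree at $t$ and differ at $u$. One of them extends to $x$, a contradiction.

Suppose next that $x$ has two further neighbors $x_1,x_2$, both small. Each path $xx_iz$ forbids one color for $x$, as in Lemma~\ref{lem:cost}. Since $H$ has no coloring, there are four such paths, and in every coloring of $H-x$ they forbid precisely the four neighbors of the color of $u$. By (Q1), their four ends $z$ are distinct, and every $4$-cycle $uxx_ia_j$ is negative. Hence every $4$-cycle $ua_jx_ia_k$ is positive. Take $B=(N(v)\setminus\{u\})\cup\{x_1,x_2\}$. No edge of $J$ arises from $x_1$ or $x_2$, so $(*)$ applies.

Let $m$ be the number of ends $z$ among $a_1,a_2,a_3$. The other ends are fixed, and the $4-m$ distinct colors they forbid are adjacent to every good color. So there are at most $1,1,2,4$ good colors when $m=0,1,2,3$, respectively. By $(*)$, we have $m\ge2$.

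If $a_i$ is an end and $i\le2$, then by \eqref{eq:lists} either $i$ is isolated in $J$ and $|L_i|\ge3$, or $|L_i|\ge5+\deg_J(i)$. In both cases $|L_i\cap N(\gamma)|>\deg_J(i)$ for all but at most one $\gamma$. When $m=2$, Lemma~\ref{lem:lists}(1) applied to $J-i$ now gives at least $4-1=3$ good colors. When $m=3$, we also have $|L_3|\ge3$, and there are at least $7-2=5$ good colors. Both are impossible.

\smallskip
(3) Let $b_1,b_2$ be the common neighbors, and color $H-v$. Choose a color $\alpha$ for $v$ avoiding the at most six colors forbidden by paths $vbz'$ with $z'\ne z$. The third neighbor of $z$, if present, allows a set $N(\gamma)$ of colors for $z$; if it is absent, choose $\gamma$ arbitrarily. Remove from this set the one of $\pm\alpha$ that it contains, and the at most two colors forbidden by paths $zb_iz'$ with $z'\ne v$. Give $z$ a remaining color. All neighbors of $v$ can now be recolored, a contradiction.
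\end{proof}

These lemmas apply to $G$ as follows. Let $\pi$ be a minimum signature and $R$ an induced subgraph of $G$. Contract each negative edge of $R$ onto one of its ends. Give each remaining edge the sign $(-1)^j$, where $j$ is the number of its ends that were absorbed by their partners. The resulting signed graph $R/\pi$ is simple and bipartite, and has maximum degree at most $4$. Its colorings correspond to the $\pi$-colorings of $R$, and only contracted edges can be big. When we extend a partial $\pi$-coloring to a new vertex, its cost is computed in $R/\pi$, where $R$ is induced by this vertex and the colored ones.

\subsection{Bad pentagons}

Call a sequence $(\alpha_1,\alpha_2,\alpha_3,\alpha_4)$ of colors from one class \emph{proper} if
$$\alpha_1\ne\alpha_2,\qquad\alpha_2\ne\alpha_3,\qquad\alpha_3\ne\alpha_4,\qquad\alpha_1\ne-\alpha_4.$$

\begin{lemma}\label{lem:pentagon}
Suppose that the legs $d_1,\dots,d_4$ of a bad pentagon $C$ are colored by a proper sequence $(\alpha_1,\dots,\alpha_4)$.
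\begin{enumerate}
\item If $\alpha_1\ne-\alpha_3$ and $\alpha_2\ne-\alpha_4$, then for at least six colors $\alpha_5$ of $d_5$, the coloring extends to $C$ in one of the states $2,3,5$.
\item If $\alpha_1\ne-\alpha_3$ or $\alpha_2\ne-\alpha_4$, then for at least five colors $\alpha_5$ of $d_5$, it extends to $C$ in some state.
\end{enumerate}
\end{lemma}

\begin{proof}
In state $k$, the vertices $c_{k\pm1}$ receive $-\alpha_{k\pm1}$. So the coloring extends in this state if and only if $\alpha_k\notin\{\alpha_{k-1},\alpha_{k+1}\}$, $\alpha_{k-1}\ne-\alpha_{k+1}$, and the colors $\alpha_{k+1},-\alpha_{k+2},\alpha_{k+3},-\alpha_{k+4}$ have a common neighbor.

(1) State $2$ works if $\alpha_5$ is adjacent to a common neighbor $\gamma$ of $-\alpha_1,\alpha_3,-\alpha_4$. State $3$ works if $\alpha_5$ is adjacent to a common neighbor $\gamma'$ of $-\alpha_1,\alpha_2,-\alpha_4$. If $\alpha_1=\alpha_4$, there are at least two choices of $\gamma$, and (Q3) applies. Otherwise no two of $\alpha_1,-\alpha_2,\alpha_3,-\alpha_4$ are antipodal. If they have a common neighbor, state $5$ works for all $\alpha_5\notin\{\alpha_1,\alpha_4\}$.

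If they have none, they are distinct by (Q2), and both $\gamma$ and $\gamma'$ exist. Were $\gamma=\gamma'$, the other common neighbor of $\alpha_3,-\alpha_4$ would be adjacent to neither $-\alpha_1$ nor $\alpha_2$. It would then be adjacent to $\alpha_1$ and $-\alpha_2$, a contradiction. So $\gamma\ne\gamma'$, and (Q3) applies.

(2) By (1) and symmetry, assume that $\alpha_3=-\alpha_1$ and $\alpha_2\ne-\alpha_4$. The colors $-\alpha_1,-\alpha_2,-\alpha_4$ have a common neighbor $\gamma$, and state $1$ works for $\alpha_5\in N(\gamma)\setminus\{-\alpha_2\}$. If $\alpha_2=\alpha_4$, there are two choices of $\gamma$. Otherwise $\gamma'$ exists as above, it differs from $\gamma$ by (Q1), and state $3$ works for $\alpha_5\in N(\gamma')$. In both cases at least $6-1$ colors work.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $A_1,\dots,A_4$ be pairs from one class.
\begin{enumerate}
\item There are $\alpha_i\in A_i$, for $i\le3$, with $\alpha_1\ne\alpha_2$, $\alpha_2\ne\alpha_3$ and $\alpha_1\ne-\alpha_3$.
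\item If $A_3\ne A_4$, there is a proper sequence with $\alpha_i\in A_i$ such that $\alpha_1\ne-\alpha_3$ or $\alpha_2\ne-\alpha_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (Q3), some color has a neighbor in each of $A_1,-A_2,A_3$. No two of these neighbors are antipodal.

(2) Choose $\alpha_4\in A_4\setminus A_3$, and then $\alpha_1,\alpha_2,\alpha_3$ in turn, to obtain a proper sequence. We are done unless it has the form $(\alpha,\beta,-\alpha,-\beta)$. If $\beta\notin A_i$ for some $i\in\{1,3\}$, replace $\alpha_i$ by the other element of $A_i$. Otherwise put $\alpha_1=\alpha_3=\beta$, and replace $\alpha_2,\alpha_4$ by the other elements of their pairs, which differ from $\pm\beta$.
\end{proof}

In any coloring, a vertex with at most two colored neighbors, joined to it by positive edges, has a pair of available colors by (Q2). This is how Lemma~\ref{lem:pairs} will be used.

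\section{Proof of Lemma~\ref*{lem:start}}\label{sec:start}

Assume to the contrary that $G$ is a counterexample with no peeling. To verify (P2) for a union $P$ of negative edges and vertices of $X$, it suffices to show that, for every admissible $\pi$, no critical induced subgraph $\Gamma$ of $G/\pi$ contains a vertex coming from $P$.

\begin{lemma}\label{lem:isolated}
Under a minimum signature, no pentagon has an isolated negative edge and three vertices in $X$.
\end{lemma}

\begin{proof}
Let $C$ be such a pentagon, with negative edge $v=c_2c_3$. Put $P=V(C)$ and $T=\{d_2,d_3\}$. Both tips are closed. If $v\in V(\Gamma)$, then its cost is $8$, so its four neighbors all have degree $3$ in $\Gamma$. Then $c_5\in V(\Gamma)$, contrary to Lemma~\ref{lem:critical}(3). Hence $v\notin V(\Gamma)$, and Lemma~\ref{lem:cost} excludes $c_1,c_4$ and then $c_5$. We have found a peeling, a contradiction.
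\end{proof}

\subsection{Excluding bad pentagons}

A leg $d_i$ of a bad pentagon $C$ is \emph{loaded} if it has a neighbor in $Y\setminus V(C)$. In that case we denote this neighbor by $f_i$, and the other neighbor outside $C$ by $e_i$. By Lemma~\ref{lem:bad}, these notions do not depend on the state, $e_i\in X$, and $f_i\ne f_{i+2}$. An equation $f_i=f_j$ includes the assertion that both legs are loaded.

We use the following remark twice. Suppose that (P1) holds, $T=N(P)$, and $P$ contains a bad pentagon. Let $t$ be a tip that is a leg of this pentagon, or is adjacent to a leg lying in $P$. Then $t$ is closed. Indeed, starting from any admissible signature, we can change the state so that $t$ has a neighbor in $P\cap Y$. This alters no edge with an end outside $W$, so the argument for Observation~\ref{obs:closed} applies.

\begin{claim}\label{cl:consecutive}
Of any two consecutive legs of a bad pentagon, at least one is loaded.
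\end{claim}

\begin{proof}
Suppose that $d_4,d_5$ are unloaded. Put $P=V(C)\cup\{d_4,d_5\}$ and $T=N(P)$. Then (P1) holds and all tips are closed. So (P2) fails, and $G-P$ has a $\pi$-coloring with $\pi$ admissible. Recolor $d_1,d_2,d_3$ by Lemma~\ref{lem:pairs}(1). Each of $d_4,d_5$ has cost at most $4$. By Lemma~\ref{lem:cost}, we can color $d_4$ avoiding $-\alpha_1,-\alpha_2,\alpha_3$, and then give $d_5$ one of the six colors of Lemma~\ref{lem:pentagon}(1). Neither step changes the color of another leg. This colors $G$ for some minimum signature, a contradiction.
\end{proof}

\begin{claim}\label{cl:twoloaded}
If $d_i$ and $d_{i+2}$ are loaded, then $f_if_{i+2}$ is a negative edge, or $f_{i-1}=f_i$, or $f_{i+2}=f_{i+3}$.
\end{claim}

\begin{proof}
Take $i=4$ and use state $5$. If $f_4f_1$ is not a negative edge, we can switch the links $d_1f_1$ and $d_4f_4$ in turn. Afterwards $c_1,c_4,c_5\in X$. By Lemma~\ref{lem:isolated}, one of $d_2,d_3$ has entered $Y$, so it is adjacent to $f_1$ or $f_4$. By Lemma~\ref{lem:bad}, this means that $f_1=f_2$ or $f_3=f_4$.
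\end{proof}

\begin{claim}\label{cl:shared}
If $f_3=f_4$, then $d_2$ or $d_5$ is unloaded.
\end{claim}

\begin{proof}
Suppose that both are loaded. Since $f=f_3$ has only two positive neighbors, it differs from $f_2$ and $f_5$. Claim~\ref{cl:twoloaded} with $i=5$ shows that $f_2$ and $f_5$ are partners. So neither is the partner of $f$. The same claim with $i=2$ and $i=3$ gives $f_2=f_1=f_5$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:nobad}
No minimum signature of $G$ has a bad pentagon.
\end{lemma}

\begin{proof}
Let $C$ be a bad pentagon. By Claim~\ref{cl:consecutive}, some three legs $d_i,d_{i+2},d_{i+3}$ are loaded. By Claim~\ref{cl:twoloaded}, two consecutive $f_j$ coincide, since otherwise $f_i$ would have two partners. Relabel so that $f_3=f_4=f$ and, using Claim~\ref{cl:shared}, so that $d_5$ is unloaded.

Put $C$ in state $5$. Then $C'=c_3c_4d_4fd_3$ is a bad pentagon with legs $c_2,c_5,e_4,\bar f,e_3$. Its legs $c_2,c_5$ share the neighbor $c_1\in Y$. By Claim~\ref{cl:shared}, some $e\in\{e_3,e_4\}$ is an unloaded leg of $C'$. Let
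$$P=V(C)\cup V(C')\cup\{d_5,e\},\qquad T=N(P).$$
Then (P1) holds and all tips are closed. So $G-P$ has a $\pi$-coloring with $\pi$ admissible.

Give $f$ the color antipodal to that of $\bar f$. Add $d_3,d_4,e$ in this order using Lemma~\ref{lem:cost}. Each has cost at most $6$, so we can make the colors of $e_3$ and $e_4$ different. By (Q2), we can now choose pairs $A_1,\dots,A_4$ of available colors for $d_1,\dots,d_4$ with $A_3\ne A_4$. Recolor these legs by Lemma~\ref{lem:pairs}(2). Finally, $d_5$ has cost at most $4$, so it can receive one of the five colors of Lemma~\ref{lem:pentagon}(2). This colors $G$ for some minimum signature, a contradiction.
\end{proof}

\subsection{Excluding links}

We may now use (P3)(b). Moreover, Lemma~\ref{lem:basic}(4) shows that under every minimum signature,
\begin{equation}\label{eq:onelink}
\text{no vertex of $X$ is adjacent to two link vertices.}
\end{equation}
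Thus, when a link is switched, the neighbors in $X$ of all other link vertices stay in $X$. The claims below hold for every minimum signature.

\begin{claim}\label{cl:X0}
We have $X_0=\emptyset$, and no vertex of $X_1$ is adjacent to a chain with at most two negative edges.
\end{claim}

\begin{proof}
Let $x$ be a vertex violating the claim. Let $P$ consist of $x$ and the vertices of the chain, if there is one, and let $T=N(P)$. Only neighbors of $x$ can be open tips. If $x\in X_0$, its cost is at most $6$. If the chain is one negative edge, Lemma~\ref{lem:critical}(1) excludes $x$ from $\Gamma$, and then the contracted edge has cost at most $6$. If the chain has two negative edges, Lemma~\ref{lem:critical}(2) shows that $\Gamma$ does not contain both. By Lemma~\ref{lem:cost}, it then contains neither of them, nor $x$. In each case we obtain a peeling.
\end{proof}

\begin{claim}\label{cl:star}
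Let $y$ be the neighbor in $Y$ of $x\in X_1$. If $\bar ys$ is a link, then $s$ and $x$ have a common neighbor in $X$.
\end{claim}

\begin{proof}
Switching $\bar ys$ moves $y$ to $X$ and keeps $x$ in $X$. Since $X_0=\emptyset$, another neighbor of $x$ enters $Y$. By the girth, it is adjacent to $s$ rather than to $\bar y$.
\end{proof}

For a link $ba$ we use the labels of Figure~\ref{fig:basic}: $p,q$ are the partners of $b,a$, and $p',q'$ are their neighbors in $X$.

\begin{claim}\label{cl:X1link}
Every vertex of $X_1$ is adjacent to a link vertex.
\end{claim}

\begin{proof}
Suppose that under $\sigma$, a vertex $x\in X_1$ has a neighbor $p\in Y$ lying in no link. By Claim~\ref{cl:X0}, the chain of $p$ begins with five vertices $p,b,a,q,t$, where $ba$ and $qt$ are links. By Claim~\ref{cl:star}, $x$ is adjacent to $q'$. Let $g\in X$ be the third neighbor of $p$.

We first show that $g$ is adjacent to the fifth vertex $t$ of the chain. After switching $qt$, the vertices $x,a,p',q'$ lie in $X$. By Lemma~\ref{lem:isolated} applied to $xpbaq'$, the vertex $g$ has entered $Y$. It is on the side of $q$ under $\sigma$, so it is adjacent to $t$.

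By Lemma~\ref{lem:basic}(3), the third neighbor of $g$ lies in $X$ under $\sigma$, and by the girth it is neither $p'$ nor $q'$. Let $\sigma'$ be obtained from $\sigma$ by switching $ba$. Under $\sigma'$, we have $g\in X_1$, and $t$ lies in no link. Apply the previous paragraph with $g,t$ in place of $x,p$. It shows that $q$ is adjacent to the fifth vertex of the chain starting at $t$. By \eqref{eq:onelink}, this vertex is $a$. So the chain begins $t,\bar t,p',b,a$, and $p'\bar t$ is a link.

Under $\sigma'$ we also have $p\in X_1$. By Claim~\ref{cl:star}, $\bar t$ is adjacent to $g$ or $x$. The former gives a triangle. The latter contradicts $x\in X_1$ under $\sigma$.
\end{proof}

A neighbor of a link $ba$ is \emph{loaded} if it has a neighbor in $Y\setminus\{a,b\}$. Since $p,p',q,q'$ are pairwise nonadjacent, switching $ba$ does not affect this property.

\begin{claim}\label{cl:siblings}
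For every link $ba$, at least one of $p,p'$ is loaded.
\end{claim}

\begin{proof}
Suppose that both are unloaded under $\sigma$, and let $\sigma'$ be obtained by switching $ba$. By Claim~\ref{cl:X0} for $\sigma$ and $\sigma'$, the vertices $q,q'$ have neighbors $t,t'\in Y\setminus\{a\}$, respectively.

Let $\sigma''$ be obtained from $\sigma$ by switching $qt$. Under $\sigma''$, we have $a,p',q'\in X$, and $b$ lies in no link. By Claim~\ref{cl:X1link}, a neighbor $x$ of $p'$ has entered $Y$. Considering sides, $x$ is adjacent to $q$. By symmetry, $p$ and $q'$ have a common neighbor $x'$.

Lemma~\ref{lem:isolated}, applied to $x'pbaq'$ under $\sigma''$, shows that a neighbor $g$ of $p$ has entered $Y$. Considering sides, $g$ is adjacent to $t$. Suppose that $g\ne x'$. Its third neighbor lies in $X$ under $\sigma$ by Lemma~\ref{lem:basic}(3), and it is neither $p'$ nor $q'$ by the girth. Then under $\sigma'$ we have $g\in X_1$, while $t$ lies in no link. This contradicts Claim~\ref{cl:X1link}.

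So $x'$ is adjacent to $t$, and by symmetry $x$ is adjacent to $t'$. Under $\sigma''$, both $x'p$ and $xt'$ are links, and $q'\in X$ is adjacent to $x'$ and $t'$. This contradicts \eqref{eq:onelink}.
\end{proof}

\begin{claim}\label{cl:X1}
We have $X_1=\emptyset$.
\end{claim}

\begin{proof}
Let $c_5\in X_1$ under $\sigma$. By Claim~\ref{cl:X1link}, its neighbor $c_1\in Y$ lies in a link $c_1d_1$. By Claim~\ref{cl:siblings}, the partner $c_2$ of $c_1$ lies in a link $c_2c_3$. By Claim~\ref{cl:star}, $c_3$ and $c_5$ have a common neighbor $c_4\in X$. We call $c_1c_2c_3c_4c_5$ \emph{the pentagon of $c_5$}. Its edge $c_3d_3$ is negative, and $d_2,d_5\in X$. The vertices $c_1,c_2,c_4,d_5$ are on one side, and $c_3,c_5,d_1,d_2,d_3,d_4$ are on the other.

Let $\sigma'$ be obtained by switching $c_2c_3$. Under $\sigma'$, we still have $c_5\in X_1$, and its pentagon is $c_4c_3c_2c_1c_5$. So every statement below has a mirror image, which exchanges $\sigma$ with $\sigma'$ and the indices $1,2$ with $4,3$. In particular $d_4\in Y$. By \eqref{eq:onelink}, $d_4$ lies in no link under $\sigma$. We next show that
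\begin{equation}\label{eq:d3}
\text{$d_3$ lies in no link under $\sigma$.}
\end{equation}
Otherwise, switch the link at $d_3$. Then $c_3,c_4,c_5,d_2\in X$. The vertex other than $c_3$ that leaves $Y$ is on the side of $c_1$, and is not $c_1$. So $d_4$ stays in $Y$ and $c_1d_1$ remains a link. Its neighbor $c_2$ is now unloaded, so $d_5$ has entered $Y$ by Claim~\ref{cl:siblings}. The other entering vertex is on the side of $d_4$, and $d_4d_5$ is not an edge. Hence $d_4$ still lies in no link, while $c_4\in X_1$. This contradicts Claim~\ref{cl:X1link} and proves \eqref{eq:d3}.

By \eqref{eq:d3}, we have $d_3\in X_1$ under $\sigma'$. Its pentagon is $c_3c_4d_4ed_3$ for some vertex $e$. Applying \eqref{eq:d3} to this pentagon, we see that $\bar d_4$ lies in no link under $\sigma'$. In the mirror image, $d_1$ and $d_2$ have a common neighbor $e'$, and $\bar d_1$ lies in no link under $\sigma$.

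\smallskip\noindent
{\bf Case 1.} \emph{$d_1d_4$ is a negative edge.}

Then $e\ne e'$, as $G$ has no triangle. Switch $c_1d_1$ in $\sigma$. The vertices $c_2,d_4$ leave $Y$, and $c_5,e'$ enter it. The pentagon $c_3c_4d_4ed_3$ now has three vertices in $X$, so $c_3d_3$ is not isolated. This forces $e'$ to be adjacent to $d_3$. In the mirror image, $e$ is adjacent to $d_2$. Then $ed_2e'd_3$ is a $4$-cycle, a contradiction.

\smallskip\noindent
{\bf Case 2.} \emph{$d_1d_4$ is not a negative edge.}

Only $c_1$ and $d_3$ lie in $Y$ under $\sigma$ but not under $\sigma'$, and neither is a positive neighbor of $\bar d_4$. So $d_4\bar d_4$ is isolated under $\sigma$. By Lemma~\ref{lem:isolated}, $d_5$ is not adjacent to $\bar d_4$. In the mirror image, it is not adjacent to $\bar d_1$.

Work under $\sigma$. By Claims~\ref{cl:X0} and~\ref{cl:X1link}, $d_5$ has two neighbors in $Y$ or is adjacent to a link. Let $U$ consist of these two neighbors, or of the ends of this link. By the girth, $U$ is disjoint from $S=\{c_1,c_3,c_4,c_5,d_1,d_4,d_5\}$. The set $S\cup U$ is connected, and has six vertices in $Y$ and three in $X$. By Lemma~\ref{lem:basic}(1), it spans a negative edge. Hence $U$ contains one of $c_2,d_3,\bar d_1,\bar d_4$. The girth excludes $c_2$. The other three lie in no link, so they can belong to $U$ only as neighbors of $d_5$. Thus $d_5$ is adjacent to $d_3$, and in the mirror image it is adjacent to $d_2$. Now $d_5\in X_1$ contradicts Claim~\ref{cl:X1link} and \eqref{eq:d3}.
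\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
By Claim~\ref{cl:X1}, every neighbor of a link is loaded. So a chain containing a link is a cycle. It has an even number of positive edges, and hence length at least $8$. Let $y_1y_2,y_3y_4,y_5y_6$ be consecutive links on it. After switching $y_1y_2$, the vertex $y_4$ is an unloaded neighbor of the link $y_5y_6$, by \eqref{eq:onelink}. This is impossible, so there are no links.

Suppose that $x\in X_2$, or that $x\in X_3$ is the only common neighbor of some two negative edges. Let $P$ consist of $x$ and the ends of the negative edges adjacent to it, and let $T=N(P)$. For every admissible $\pi$, some two neighbors of $x$ in $G/\pi$ have no other common neighbor. When $x\in X_2$, this holds because its neighbor in $X$ also lies in $X_2$, whereas all neighbors of a negative edge lie in $X$. So Lemma~\ref{lem:critical}(1) excludes $x$ from $\Gamma$, and Lemma~\ref{lem:cost} excludes the rest of $P$. At most one tip is open, so this is a peeling, a contradiction.

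Hence $X=X_3$, and two negative edges with a common neighbor have at least two. Form a graph on the negative edges by joining those with a common neighbor. It is connected and has maximum degree at most $4$. It is not $K_5$, because $4F(G,-)=3|X|$. By Brooks' theorem \cite{B}, it has a proper $4$-coloring. Use four colors from one class of $Q$, no two antipodal. Each vertex of $X$ then sees three different ones, so by (Q2) it can be colored whatever the signs in $G/\sigma$ are. Thus $G$ is not a counterexample, a final contradiction.
\end{proof}

\section{Proof of Lemma~\ref*{lem:grow}}\label{sec:grow}

Assume to the contrary that there is a peeling, and let $(\sigma,P,T)$ be any peeling with $|P|$ maximum. Unless stated otherwise, the terminology refers to this peeling. Under an admissible signature, put $Z=Y\setminus W$, and call a vertex of $Z$ \emph{cheap} if it lies in no hard link. The \emph{active} tips are the open tips if there are any, and all tips otherwise. A tip has at most two edges in $G-P$, and they are positive. When $P$ and $W$ are enlarged, a closed tip either joins $P$ or stays closed, so no new hard links arise.

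We shall repeatedly use the following operation. Let $\pi$ be admissible. Let $D$ be a nonempty set consisting of tips and of both ends of some negative edges in $Z$, and suppose that $D$ contains an open tip if one exists. To \emph{peel $D$} is to form the triple $(\pi,P\cup D,T')$, where
$$T'=\bigl(T\cup(N(D\cap Z)\cap X)\bigr)\setminus(P\cup D).$$
The new tips are closed by Observation~\ref{obs:closed}, so this triple satisfies (P1) and (P3). By maximality it violates (P2). So for some signature $\pi'$ admissible for it, $G-P-D$ has a $\pi'$-coloring, whereas $G-P$ has none. Hence $(G-P)/\pi'$ has a critical induced subgraph $\Gamma$ containing a vertex that comes from $D$. Each time we peel a set, we shall contradict this conclusion.

\subsection{Properties of a maximum peeling}

\begin{lemma}\label{lem:cheap}
In the situation above, let $y\in D\cap Z$ be cheap under $\pi$, with positive neighbors $s,s'$. If $s$ belongs to a big vertex of $\Gamma$, then $ys$ is an outer link, $s'$ lies in $P$ or is a closed tip, and $s'\notin V(\Gamma)$. In particular, $s$ and $s'$ together always contribute at most $4$ to the cost of the contracted edge $y\bar y$.
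\end{lemma}

\begin{proof}
We have $s\in Z$ under $\pi'$, and by the choice of $T'$ also under $\pi$. So $ys$ is an outer link under both signatures. As it is not hard, it is adjacent to a vertex $t$ that lies in $P$ or is a closed tip. In the latter case, $t$ has only one neighbor in $Z$ under $\pi'$, so its cost is at most $6$. In either case $t\notin V(\Gamma)$. Since $s$ belongs to a big vertex of $\Gamma$, it is not adjacent to $t$. Thus $t=s'$.
\end{proof}

\begin{lemma}\label{lem:apex}
Let $x\in W$, and suppose that all tips other than $x$ are closed. Let $w\notin W$ be a neighbor of $x$ that lies in $X$ under some admissible signature. Then under some admissible signature, $w$ lies in $X$ and is not adjacent to two hard links.
\end{lemma}

\begin{proof}
Suppose not, and let $w\in X$ under an admissible signature $\pi$. By Lemma~\ref{lem:basic}(4), $w=c_5$ and $x=d_5$ for a bad pentagon $C$ in state $5$ whose links $c_1c_2,c_3c_4$ are hard. They are not adjacent to $x$, so they are free. The vertex $d_1$ lies in no free link, since switching such a link would move $c_1$ to $X$ and keep $w$ in $X$. Put
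$$P'=P\cup V(C)\cup\{x,d_1\},\qquad T'=\bigl(T\cup\{d_2,d_3,d_4\}\cup(N(d_1)\cap X)\bigr)\setminus P'.$$
The triple $(\pi,P',T')$ satisfies (P1) and has no open tip. By maximality, $G-P'$ has a $\pi'$-coloring for some $\pi'$ admissible for this triple. We shall color $G-P$.

If $d_1$ lies in an outer link $d_1f$ under $\pi'$, then it does so under $\pi$, and this link is adjacent to some $t\in W$. If $t\notin P'$, then $t$ is a closed tip, and we uncolor it. Whether or not such a link exists, $d_1$ now has cost at most $4$.

Recolor $d_2,d_3,d_4$ by Lemma~\ref{lem:pairs}(1) so that $\alpha_2\ne\alpha_3$, $\alpha_3\ne\alpha_4$ and $\alpha_2\ne-\alpha_4$. By Lemma~\ref{lem:cost}, color $d_1$ avoiding $\alpha_2,-\alpha_3,-\alpha_4$. If $x\notin P$, it has at most one colored neighbor, and so at least four available colors. By Lemma~\ref{lem:pentagon}(1), we can therefore color $C$, and $x$ if needed, in one of the states $2,3,5$. The resulting signature $\pi''$ is obtained from $\pi'$ by switching at most one free link, so it is admissible.

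It remains to restore $t$, if it was uncolored. By Lemma~\ref{lem:cost}, it suffices to show that $t$ has at most one neighbor in $Z$ under $\pi''$. In states $2$ and $5$, the edge $d_1f$ is still an outer link, so this holds because $t$ is closed. In passing from state $5$ to state $3$, the vertex $d_1$ leaves $Y$, and only $c_5,d_2$ enter it. If $t$ is adjacent to $d_1$, we are done. Otherwise $t$ is adjacent to $f$ and lies on the side of $d_2$. As $t\ne x$, it is then adjacent to neither entering vertex. Thus $G-P$ has a $\pi''$-coloring, contrary to (P2).
\end{proof}

\begin{lemma}\label{lem:twoZ}
Under every admissible signature, every active tip has two neighbors in $Z$.
\end{lemma}

\begin{proof}
Suppose that an active tip $x$ fails this under $\pi$. If $x$ has no neighbor in $X\setminus W$, then it has at most one neighbor outside $W$. Its cost is then at most $6$, and peeling $\{x\}$ gives a contradiction.

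So let $w\in X\setminus W$ be a neighbor of $x$. If (P3)(a) holds, Lemma~\ref{lem:apex} lets us choose $\pi$ so that $w$ is not adjacent to two hard links. Consider the triple $(\pi,P\cup\{x\},(T\setminus\{x\})\cup\{w\})$. It satisfies (P1), and it satisfies (P3) because $x$ is active. Under every signature admissible for it, $w\in X$, so $x$ has cost at most $6$ in the contraction of $G-P$. Hence (P2) holds as well, contrary to maximality.
\end{proof}

\begin{lemma}\label{lem:pinned}
Under an admissible signature, let $y\in Z$ be a cheap neighbor of an active tip $x$. Then $\bar y$ lies in a hard link adjacent to an open tip other than $x$.
\end{lemma}

\begin{proof}
Suppose that $\bar y$ is cheap, and peel $\{x,y,\bar y\}$. Let $s\ne x$ be the other positive neighbor of $y$. If $s$ belonged to a big vertex of $\Gamma$, then $x$ would be closed by Lemma~\ref{lem:cheap} and blocked by Lemma~\ref{lem:twoZ}. So $y\bar y$ has cost at most $1+2+4=7$ and is not in $\Gamma$. Then neither is $x$, a contradiction.

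Thus $\bar y$ lies in a hard link. This link is not free, since switching it would move $y$ to $X$, contrary to Lemma~\ref{lem:twoZ}. So it is adjacent to an open tip, which differs from $x$ by the girth.
\end{proof}

\begin{lemma}\label{lem:notips}
We have $T=\emptyset$.
\end{lemma}

\begin{proof}
Suppose not, and work under $\sigma$. Any active tip has a cheap neighbor in $Z$, by Lemma~\ref{lem:twoZ}, (P3) and Lemma~\ref{lem:basic}(4). By Lemma~\ref{lem:pinned}, some other tip is open and adjacent to a hard link. So the active tip is open too, and (P3)(b) holds. In particular, \eqref{eq:onelink} holds under every minimum signature.

Say that an open tip \emph{pins} a hard link if it is adjacent to it. By \eqref{eq:onelink}, each tip pins at most one link, so at most three links are pinned. Let $x$ pin $yy'$, with $x$ adjacent to $y$. The other neighbor $z_1\in Z$ of $x$ lies in no link. So its component in $G[Z]$ is a path $z_1z_2\cdots z_{2k}$. By Lemma~\ref{lem:pinned}, $k\ge2$ and $z_2z_3$ is pinned. Write $v_i$ for the contracted edge $z_{2i-1}z_{2i}$. We show that $k\ge3$ and that $z_4z_5$ is also pinned, by excluding two cases.

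\smallskip\noindent
{\bf Case 1.} \emph{The vertex $z_4$ is cheap.}

Peel $\{x,z_1,\dots,z_4\}$, and suppose that $v_1\in V(\Gamma)$. Its neighbors other than $v_2$ are small and contribute at most $5$ to its cost. So $v_2$ is big in $\Gamma$, and its other neighbors are small by Lemma~\ref{lem:cheap}. Lemma~\ref{lem:critical}(2) now requires $x$ to have degree $3$ in $\Gamma$, which is impossible. Thus $v_1\notin V(\Gamma)$. Then $v_2$ and $x$ have cost at most $6$, a contradiction.

\smallskip\noindent
{\bf Case 2.} \emph{The vertex $z_4$ lies in a free link $z_4z_5$.}

Switch this link, so that $z_3,z_6$ leave $Y$. The vertex $y$ stays in $Y$ by Lemma~\ref{lem:twoZ}. So does $y'$, since $y'\ne z_3$ by the girth, and $y',z_6$ are on different sides. Hence $yy'$ remains a link, and by \eqref{eq:onelink} $z_1$ still lies in no link. Again by \eqref{eq:onelink}, the old neighbor of $z_2$ in $X$ stays in $X$. So $z_2$ now lies in no link either, contrary to Lemma~\ref{lem:pinned}.

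\smallskip
We have shown that every pinning tip is adjacent to an end of a path component of $G[Z]$ whose first two links, counted from that end, are pinned. As at most three links are pinned, this is the same path $z_1\cdots z_{2k}$ for all pinning tips. By the girth, a tip pinning the first link is adjacent to $z_{2k}$ rather than $z_1$. So the last two links are pinned as well, and $k\in\{3,4\}$.

Let $x_1$ pin $z_4z_5$. We may assume that it is adjacent to $z_1$: this follows from the girth if $k=3$, and by reversing the path if necessary when $k=4$. Let $x_2$ pin $z_2z_3$, so that it is adjacent to $z_{2k}$. Considering sides, $x_1$ is adjacent to $z_5$, while $x_2$ is adjacent to $z_2$ if $k=3$ and to $z_3$ if $k=4$.

Peel $\{x_1,z_1,\dots,z_{2k}\}$. If $x_1\in V(\Gamma)$, then its two neighbors $v_1,v_3$ are big, so $v_2\in V(\Gamma)$. The $4$-cycle $x_1v_1v_2v_3$ is positive, because the cycle $x_1z_1\cdots z_5$ of $G$ has two negative edges. So any coloring of $\Gamma-x_1$ extends by giving $x_1$ the color of $v_2$ or its antipode. Hence $x_1\notin V(\Gamma)$, and $v_1,v_3$ are not big in $\Gamma$.

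If $k=3$, then $x_2$ has cost at most $4$ and is excluded from $\Gamma$. Lemma~\ref{lem:cost} then excludes $v_1,v_3$, and finally $v_2$. If $k=4$, then $v_2$ and $v_4$ have only small neighbors in $\Gamma$, and $x_2$ contributes at most $1$ to each. Their costs are at most $7$, so they are excluded, and then so are $v_1,v_3$. Both cases give a contradiction.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Lemma~\ref{lem:grow}]
By Lemma~\ref{lem:notips}, no peeling with $|P|$ maximum has a tip. In particular, all hard links are free. By (P2), $G-P$ is nonempty, so there is a vertex $r\in N(P)$.

If $r\in X$ under some admissible signature, then Lemma~\ref{lem:apex} provides a signature $\pi$ for which $(\pi,P,\{r\})$ is a peeling, a contradiction. So $r\in Z$ under every admissible signature. Consequently $\bar r$ never lies in a free link, and it is always cheap. Moreover, $r$ always lies in an outer link. Otherwise we could peel $\{r,\bar r\}$, whose contraction has cost at most $2+4$ by Lemma~\ref{lem:cheap}.

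Let $rs$ be this link under $\sigma$. If $\bar s$ lay in a free link, switching that link would leave $r$ in no outer link. So $\bar s$ is cheap. Peel $\{r,\bar r,s,\bar s\}$, and let $u=r\bar r$ and $v=s\bar s$ be the contracted edges. Since $r$ has a neighbor in $P$, the degree of $u$ is at most $3$.

By Lemma~\ref{lem:cheap}, the neighbors of $u$ other than $v$ contribute at most $4$ to its cost, and the neighbors of $v$ other than $u$ contribute at most $6$. As $\Gamma$ contains one of $u,v$, it must contain both, with $v$ big and $u$ of degree $3$. Lemma~\ref{lem:cheap} now shows that all their other neighbors are small. This contradicts Lemma~\ref{lem:critical}(2) and completes the proof.
\end{proof}

\end{document}
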